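# Hidden spin glass transition and absence of dynamical arrest in the annealed frustrated lattice gas model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the $3d$ frustrated lattice gas with annealed, kinetically constrained interactions. Simulations suggested that its relaxation time and the peak of its dynamical non-linear susceptibility diverge at density $\rho\simeq0.66$. We prove that both are finite at every $\rho<1$, and that the self-overlap decays faster than any stretched exponential. Arrest occurs only at close packing, where the relaxation time has the exact order $(1-\rho)^{-12}$. We also prove that, when the interactions are slow, the plateaus of the dynamical correlations equal the static correlations of a spin glass with correlated quenched disorder. This spin glass has a phase transition that is absent from the annealed thermodynamics. In its ordered phase, at high density, it makes the peak on a finite lattice proportional to the volume.

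## I. INTRODUCTION

When a glass former is cooled or compressed, its relaxation slows down and involves larger regions. The usual measure of this effect is the dynamical non-linear susceptibility $\chi(t)$, the variance of a two-time overlap [1]. In liquids $\chi(t)$ has a peak, which grows although no static response becomes singular. In spin glasses it rises instead to the static non-linear susceptibility, which diverges at a thermodynamic transition.

Fierro, de Candia and Coniglio [2] proposed a link between the two behaviors. They simulated the frustrated lattice gas [3] with interactions that can change only inside empty regions. This model has no thermodynamic transition. Nevertheless, apart from a rounding at the highest densities, the peak followed the law $(\rho_c-\rho)^{-3.6}$ with $\rho_c=0.66\pm0.01$, and the relaxation time extrapolated to infinity at the same density. They suggested that the interactions act as quenched variables at short times, so that the peak is a trace of the transition of the quenched model [4]. To our knowledge, the later evidence [5] is also numerical.

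Two other lines of work bear on the question. In the Kob–Andersen model a similar apparent divergence [6] was shown to be a crossover [7], and lattice gases with a mobile cluster of vacancies are known to be diffusive [8]. These theorems concern product measures and constraints that depend only on occupation numbers, so they do not apply here. On the static side, Kasai and Okiji [9] argued that annealed spin systems have a "hidden Mattis phase", whose onset should affect the dynamics but not the free energy. Annealed couplings are now understood to be *planted*, as on the Nishimori line [10,11].

Here we prove that there is no dynamical transition at $0.66$ or at any other density below one, and we find the exact exponent of the relaxation time at close packing. We then prove a corrected form of the mechanism proposed in Ref. [2]: the relevant quenched model is the planted one, rather than the one with independent couplings.

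In Sect. II we define the model, and in Sect. III we collect general bounds on the susceptibility. In Sect. IV we show that a large cavity can move through any arrangement of bonds. In Sect. V we reconstruct the spins from the bonds. Finally, in Sect. VI we state and prove the results for the quenched limit (Sect. VI A) and for the annealed model (Sect. VI B).

## II. THE FRUSTRATED LATTICE GAS MODEL

We take infinite coupling, as in Ref. [2]. A configuration $\omega$ assigns $\sigma_x\in\{0,\pm1\}$ to each site of $\mathbb Z^3$ and $\epsilon_{xy}=\pm1$ to each bond. The occupation number is $n_x=\sigma_x^2$. The configuration is *allowed* if

$$\epsilon_{xy}\sigma_x\sigma_y\ge0\quad\text{on every bond}.\tag{1}$$

The equilibrium measure $\pi$, with average $\langle\cdot\rangle$, gives allowed configurations a weight $\lambda/2$ per particle, where $\lambda=e^\mu$. We write $\rho=\langle n_x\rangle$ and $v=1-\rho$. Distances $|x|$ are lattice ($\ell^1$) distances, and $O_r(y)$ is the ball of radius $r$ around $y$, with $O_r=O_r(0)$. The letters $A$ and $c$ denote positive constants that may change from line to line and do not depend on $\lambda$, on the flip rate, or on time.

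Given $n$, the spins of the particles are independent and symmetric. The bonds between particles are fixed by Eq. (1), and all other bonds are independent and symmetric. The field $n$ is a lattice gas with weight $\lambda^{\sum n_x}2^{-\sum_{\langle xy\rangle}n_xn_y}$. A site with $k$ occupied neighbors is therefore empty with probability $1/(1+2^{-k}\lambda)$. Hence

$$\frac1{1+\lambda}\le v\le\frac{64}{1+\lambda},\qquad \frac v{64}\le\pi(n_x=0\mid n_y,\ y\ne x)\le64v.\tag{2}$$

We use the following theorem [12]. For an Ising model with maximal degree $\Delta$, coupling $J$ and arbitrary fields, put $\vartheta=(\Delta-1)\tanh|J|$. If $\vartheta<1$, changing fixed spins at distance at least $r$ from a site changes the logarithm of its marginal by at most $4|J|\Delta\vartheta^{r-1}$.

Here $|J|=\frac14\ln2$ and $\vartheta=5(3-2\sqrt2)<0.86$. Thus $\pi$ is unique and tail trivial for every $\lambda$, and the density varies continuously over $(0,1)$. Moreover, if $|f|,|f'|\le1$ have supports at distance $r$,

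$$|{\rm Cov}(f,f')|\le A\,|{\rm supp}f|\,e^{-cr},\qquad \kappa\equiv\sum_x{\rm Cov}(n_0,n_x)\le Av.\tag{3}$$

The dynamics runs in continuous time and has two kinds of *moves*.

1. **Hops.** For each empty neighboring site and each final spin, a particle hops at rate 1, provided that the result is allowed.
2. **Flips.** A bond changes sign at rate $\nu$, provided that its endpoints and all their neighbors, twelve sites in all, are empty.

We take $0\le\nu\le4$. The updating scheme of Ref. [2] corresponds to $\nu=4\rho$.

Each move conserves the number of particles and has an inverse with the same rate. It is therefore a one-to-one, $\pi$-preserving map on the set where it is possible. The semigroup $P_t$ is self-adjoint in $L^2(\pi)$ [13], with Dirichlet form

$$D(F)=\frac12\sum_b{\rm rate}(b)\,\big\langle 1_{\{b\text{ possible}\}}\,[F(\omega^b)-F(\omega)]^2\big\rangle,\tag{4}$$

where $\omega^b$ is the result of the move $b$.

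Let $g$ be the gauge transformation that reverses $\sigma_0$ and the six bonds at the origin. It preserves $\pi$ and commutes with $P_t$. We call $F$ *odd* if $F(g\omega)=-F(\omega)$. The functions $\sigma_0$ and $\sigma_0\sigma_x$, for $x\ne0$, are odd.

## III. THE DYNAMICAL NON-LINEAR SUSCEPTIBILITY

The self-overlap $q(t)$ is the spatial average of $a_x=\sigma_x(0)\sigma_x(t)$. In equilibrium we define

$$C(t)=\langle a_0\rangle,\qquad G(x,t)={\rm Cov}(a_0,a_x),\qquad\chi(t)=\sum_xG(x,t),\qquad\chi^*=\sup_t\chi(t).\tag{5}$$

By self-adjointness, $C(t)=\langle(P_{t/2}\sigma_0)^2\rangle$ is non-negative and non-increasing.

Information propagates at finite speed. Suppressing all moves outside $O_r(x)$ changes $a_x$ only if a chain of at least $cr$ neighboring attempts occurs before time $t$. This has probability at most $(At/r)^{cr}$. Taking $r=|x|/3$ and using Eq. (3), we get

$$|G(x,t)|\le Ae^{-c|x|}\qquad\text{for }|x|\ge A(1+t).\tag{6}$$

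The same estimates, together with the fact that $P_t$ does not depend on $\mu$, give $\partial_\mu C=\sum_x{\rm Cov}(a_0,n_x(0))$. The Cauchy–Schwarz inequality then yields the bound of Berthier *et al.* [14],

$$\chi(t)\ge[\partial_\mu C(t)]^2/\kappa.\tag{7}$$

By the standard conversion between ensembles [14,15], the susceptibility at fixed particle number is the difference of the two sides of Eq. (7). Upper bounds on $\chi$ therefore apply to it too.

Our upper bounds combine canonical paths [16] with a weak Poincaré inequality [17]. Define the *distance* of a move as one plus the distance from the origin of the nearest site or bond that it changes.

**Lemma 1.** *Let $\nu>0$ and let $\mathcal G$ be an event. To each $\omega\in\mathcal G$ assign a possibly random finite sequence of moves, leading from $\omega$ to some $\xi$ and then to $g\xi$. Suppose that:*

*(i) no sequence contains more than $A$ moves at the same distance;*

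*(ii) for each configuration $\eta$ and each move $b$ at distance $r$, the probabilities of performing $b$ from $\eta$, summed over $\omega\in\mathcal G$, are at most $B/r^2$.*

*Then every odd $f$ with $|f|\le1$ satisfies*

$$0\le\langle fP_tf\rangle\le\pi(\mathcal G^c)+e^{-c\nu t/B}.\tag{8}$$

*Proof.* Let $F$ be odd with $|F|\le1$. Denote by $\delta_k$ its increments along the sequence, and by $r_k$ the distances of the moves. Since $2F(\xi)=F(\xi)-F(g\xi)$, we have $|F(\omega)|\le\sum_k|\delta_k|$. By (i),

$$F(\omega)^2\le\sum_kr_k^{-3/2}\sum_kr_k^{3/2}\delta_k^2\le A\sum_kr_k^{3/2}\delta_k^2.$$

Now average over $\omega\in\mathcal G$. Moves preserve $\pi$ and their rates are at least $\nu/4$, so (ii) gives

$$\langle F^2\rangle\le\pi(\mathcal G^c)+ABD(F)/\nu.$$

Apply this to $F=P_tf$ and integrate $\frac{d}{dt}\langle F^2\rangle=-2D(F)$. ∎

To verify (ii), we fix for each $x$ a shortest lattice path $\gamma_x$ from $0$ to $x$ that stays within distance 3 of the straight segment. The paths through a site $y$ end in a cone of aperture $O(1/|y|)$. Therefore

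$$\#\{x\in O_\ell:\ y\in\gamma_x\}\le A\ell^3/(1+|y|)^2.\tag{9}$$

## IV. THE MOBILE CAVITY

The bonds on the wall of a cavity cannot flip, and they may forbid hops into it. In three dimensions they cannot forbid all such hops.

Each occupied neighbor $w$ of an empty site $y$ demands the spin $\epsilon_{yw}\sigma_w$ at $y$. If $y$ has one or two occupied neighbors, either of them can hop into $y$. If it has three, two of the demands agree, and the third particle can hop. Thus **an empty site with one, two or three occupied neighbors can always be entered by one of them**.

**Lemma 2.** *There is an $s_0$ with the following property for all $s\ge s_0$. Let two allowed configurations have the same bonds, agree outside $O_{s+5}(y)$, contain the same number of particles in $O_{s+5}(y)$, and be empty on $O_s(y)$. Then they are connected by hops inside $O_{s+5}(y)$.*

*Proof.* Take $y=0$. We move all particles of $O_{s+5}$ to the storage set $\mathcal P=3\mathbb Z^3\cap O_{s-4}$, filling it in a fixed order with $+$ spins. There is enough room for large $s$, since $|\mathcal P|\ge cs^3$ and there are at most $As^2$ particles.

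Suppose that $O_u$, with $u\ge s$, contains only stored particles. Every site has at most one neighbor in $\mathcal P$, so a particle can move freely in $O_{u-1}\setminus\mathcal P$. This set is connected, because a path can go around any point of $\mathcal P$ through the 26 surrounding sites. Hence a particle that enters the shell $|x|=u$ can step inward and be stored.

It follows that we can store all the occupied neighbors of any site of this shell that has at most three of them. We use this to empty the shell $u+1$ in three rounds.

1. A site of shell $u$ with no zero coordinate has three outward neighbors. Using these sites, we empty all sites of shell $u+1$ with no zero coordinate.
2. A site of shell $u$ with one zero coordinate has four outward neighbors, two of which are now empty. Using these sites, we empty all sites of shell $u+1$ with one zero coordinate.
3. A site of shell $u$ on an axis now has at most one occupied neighbor, which we store.

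After five shells, both configurations have been brought to the same one. Since hops are reversible, they are connected. ∎

The dimension matters. In $d=4$ every site on the wall of such a cavity can have two demands of each sign, and then no particle can enter.

Rank the sites by their distance from $y$, breaking ties lexicographically. Let $T_y^M\omega$ be the configuration obtained from $\omega$ by deleting its first $M$ particles in this ranking.

**Lemma 3.** *Let $M>|O_{s_0+2}|$, and let $\omega$ be allowed, with at least $M$ particles. Then $O_{s_0}(y)$ is empty in $T_y^M\omega$, and all the configurations $T_y^M\omega$, $y\in\mathbb Z^3$, are connected by hops. The passage from $y$ to a neighbor $y'$ takes place inside $O_{r+2}(y)$, where $r$ is the distance from $y$ of the last deleted particle.*

*Proof.* We have $r\ge s_0+3$, and the corresponding radius for $y'$ differs from $r$ by at most one. So $T_y^M\omega$ and $T_{y'}^M\omega$ are both empty on $O_{r-3}(y)$, and they agree outside $O_{r+2}(y)$. Apply Lemma 2 with $s=r-3$. ∎

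From now on $M=|O_{s_0+2}|+2$. To start the cavity we need a place to put $M$ particles. Given an integer $H\ge1$, take the first $HM$ sites at even distance from $x$, in the ranking from $x$. Label them $p_1,\dots,p_{HM}$ from last to first, and choose $L$ so that they lie in $O_{L-1}(x)$.

We say that $O_L(x)$ has *level* $j$, for $0\le j\le H$, if its only particles are $+$ spins at $p_1,\dots,p_{jM}$. Level 0 means empty. These particles have no occupied neighbors, so a level $j<H$ can be raised by one whatever the bonds are. If this turns $\omega$ into $\tilde\omega$, then $\omega=T_x^M\tilde\omega$.

**Lemma 4.** *Take $H=1$. Suppose that $O_L(x)$ is empty and the site $u$ is occupied. Then hops can remove the particle at $u$ and place a $+$ spin at $p_1$, restoring everything else.*

*Proof.* Raise the level of $O_L(x)$ to obtain $\tilde\omega$, and delete the particle at $u$ to obtain $\tilde\omega'$. By Lemma 3, $\omega=T_x^M\tilde\omega$ is connected to $T_u^M\tilde\omega=T_u^{M-1}\tilde\omega'$. This in turn is connected to $T_x^{M-1}\tilde\omega'$, which is the required configuration. ∎

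## V. THE HIDDEN SPINS

At high density the bonds keep a record of the spins. We read it by a cluster construction of the kind used in topological error correction [18]. For independent noise, the corresponding recovery problem is treated in Ref. [19].

**Lemma 5.** *For small $v$ there are functions $\theta_x(\omega)=\pm1$, defined almost surely and unchanged by hops, such that $\theta_x\theta_y$ depends only on the bonds, and*

$$\pi(\theta_x\ne\sigma_x)\le Av,\qquad\langle[\theta_0(t)-\theta_0(0)]^2\rangle\le A\nu v^{12}t.\tag{10}$$

*Proof.* Group the vacancies into clusters $Y$, joining two of them when they lie in a common unit cube. Let $Q_Y$ be the smallest box containing $Y$, enlarged by 2 in every direction. There are at most $71^k$ possible clusters of size $k$ through a given site. By Eq. (2),

$$\big\langle\#\{Y:\ |Y|=k,\ 0\in Q_Y\}\big\rangle\le(2k+3)^3(71\cdot64\,v)^k.\tag{11}$$

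So, for small $v$, almost surely all clusters are finite and each site lies in finitely many boxes $Q_Y$.

Put $S_x=\sigma_x$ on occupied sites and $S_x=1$ on empty ones. A bond with $\epsilon_{xy}S_xS_y=-1$ touches exactly one cluster. Let $W_Y$ be the set of such bonds touching $Y$. For a set $W$ of bonds, let $\partial W$ be the set of plaquettes containing an odd number of them. The frustrated plaquettes, those with bond product $-1$, form the disjoint union of the sets $\partial W_Y$.

Group the frustrated plaquettes into components $\Gamma$, joining faces of a common cube. Each $\Gamma$ lies in a single $\partial W_Y$. Every cube has an even number of faces in $\Gamma$, so $\Gamma$ is a cycle of the dual lattice. A cycle in a box bounds a surface in that box. Hence $\Gamma=\partial V_\Gamma$ for some set of bonds $V_\Gamma$ inside the bounding box of $\Gamma$ enlarged by 1. We choose $V_\Gamma$ by a rule that depends only on $\Gamma$.

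The sum modulo 2 of $W_Y$ and of the sets $V_\Gamma$ with $\Gamma\subset\partial W_Y$ lies in $Q_Y$, and it meets every plaquette evenly. It is therefore the edge boundary of a unique set of sites $U_Y\subset Q_Y$. Define

$$\theta_x=S_x\,(-1)^{\#\{Y:\ x\in U_Y\}}.$$

On each bond we then have

$$\theta_x\theta_y=\epsilon_{xy}\,(-1)^{\#\{\Gamma:\ xy\in V_\Gamma\}},$$

which depends only on $\epsilon$. A hop can thus change $\theta$ only by a global sign. It affects finitely many clusters, so that sign is $+1$. Also $\theta_0=\sigma_0$ unless $0$ lies in some $Q_Y$. Summing Eq. (11) over $k$ gives the first bound in Eq. (10).

A flip changes $U_Y$ only for the cluster containing the flipped bond, and this cluster has $k\ge12$ sites. It has at most $3k$ bonds that can flip. By Eq. (11), the expression (4) for $\theta_0$ is at most

$$A\nu\sum_{k\ge12}k(2k+3)^3(71\cdot64\,v)^k\le A\nu v^{12}.$$

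Finally, let $\theta^{(m)}$ be defined like $\theta_0$, using only clusters with $Q_Y\subset[-m,m]^3$. It is a local function, and it differs from $\theta_0$ with probability at most $Ae^{-cm}$. Only $O(m^3)$ moves affect it, so $D(\theta^{(m)})\le A\nu v^{12}+Am^3e^{-cm}$. The spectral theorem gives $\langle[f(t)-f(0)]^2\rangle\le2tD(f)$ for local $f$. Letting $m\to\infty$ proves the second bound. ∎

## VI. THE GLASSY DYNAMICS

### A. The quenched limit

Let $\mathcal T$ be the $\sigma$-field of events that are insensitive to changes of finitely many $\sigma_x$ at fixed bonds. Write $\langle\cdot\rangle_\epsilon$ for the conditional average given $\mathcal T$. This is a Gibbs state of the quenched frustrated lattice gas with couplings $\epsilon$. Let $[\cdot]$ be the remaining average over the couplings and the state, and put

$$q_{EA}=[\langle\sigma_0\rangle_\epsilon^2],\qquad\chi_{SG}=\sum_x[\langle\sigma_0\sigma_x\rangle_\epsilon^2].$$

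These couplings are not the independent symmetric ones of Refs. [2,4]. By Sect. II, the mean product around a plaquette equals the probability that its four corners are occupied, which is positive.

We also consider a periodic lattice of side $R$, with $N=R^3$ sites. There we let $\chi_N(t)$ be $N$ times the variance of $q(t)$ *at fixed particle number*, averaged over the equilibrium distribution of that number. Clearly $\chi_N\le N$.

**Theorem 1.** *(a) For every $\lambda$ and every $x$,*

$$\lim_{t\to\infty}\lim_{\nu\to0}C(t)=q_{EA},\qquad\lim_{t\to\infty}\lim_{\nu\to0}G(x,t)=[\langle\sigma_0\sigma_x\rangle_\epsilon^2]-q_{EA}^2.\tag{12}$$

*(b) For $\lambda<1/4$, we have $q_{EA}=0$ and $\chi_{SG}<\infty$. For large $\lambda$, we have $q_{EA}\ge1-Av$ and $\chi_{SG}=\infty$.*

*(c) For large $\lambda$,*

$$\liminf_{N\to\infty}\ \liminf_{\nu\to0}\ \frac1N\sup_t\chi_N(t)\ge1-Av.\tag{13}$$

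*Proof of (a).* By the finite speed of propagation, the limit $\nu\to0$ at fixed $t$ gives the dynamics with $\nu=0$. For that dynamics, $P_tf$ converges to the projection of $f$ on the invariant functions. We must show that these are exactly the $\mathcal T$-measurable functions. The latter are unchanged by hops and hence invariant.

Conversely, let $F$ be invariant; we may assume it bounded. Then $D(F)=0$, so $F$ is almost surely unchanged by hops. Fix a site $u$, let $\omega^-$ be $\omega$ with $u$ emptied, and put $\Psi=|F(\omega)-F(\omega^-)|$. Let $I_x$ be the indicator that $O_L(x)$ is empty. By Lemma 4,

$$\langle I_x\Psi\rangle=\big\langle I_x\,n_u\,|F(\omega^-+p_1)-F(\omega^-)|\big\rangle,$$

where $+p_1$ denotes the added particle near $x$.

The right side tends to zero as $x\to\infty$. Indeed, $F$ can be approximated in $L^1$ by a local function, which does not see $p_1$ when $x$ is far away, and adding or deleting a particle changes the weight by a bounded factor. By mixing, the left side tends to $\langle I_0\rangle\langle\Psi\rangle$. Hence $\Psi=0$ almost surely.

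So $F$ is unchanged when any finite set is emptied, and it is $\mathcal T$-measurable. Taking $f=\sigma_0$ and $f=\sigma_0\sigma_x$ gives Eq. (12).

*Proof of (b).* For $\lambda<1/4$, every conditional occupation probability is at most $\lambda/(1+\lambda)<1/5$. Counting self-avoiding paths shows that the cluster of particles containing the origin has finite mean size.

Reversing the spins of this cluster preserves $\pi$ and all events of $\mathcal T$. Hence $\langle\sigma_0\rangle_\epsilon=0$, and $[\langle\sigma_0\sigma_x\rangle_\epsilon^2]$ is at most the probability that $x$ belongs to the cluster. Summing over $x$ gives $\chi_{SG}<\infty$.

For large $\lambda$, the $\theta_x$ are unchanged by hops, so they are $\mathcal T$-measurable by the proof of (a). Cauchy–Schwarz and Eq. (10) give

$$q_{EA}\ge\langle\sigma_0\theta_0\rangle^2\ge1-Av,\qquad[\langle\sigma_0\sigma_x\rangle_\epsilon^2]\ge\langle\sigma_0\sigma_x\theta_0\theta_x\rangle^2\ge1-Av.$$

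*Proof of (c).* At fixed $N$ and $t$, $\chi_N(t)$ is continuous in $\nu$, so we may set $\nu=0$. As $t\to\infty$, the configurations at times $0$ and $t$ become independent samples from one class of configurations connected by hops. A class has a fixed particle number. It therefore suffices to bound from below the mean variance of $q$ within a class.

Equation (2) holds on the torus, with the vacancy density of the infinite system. It implies that, with probability tending to one:

- all vacancy clusters have diameter less than $R/10$;
- there are at least $0.99N$ particles;
- there are $3R^2$ disjoint empty balls of radius $L$.

The first property allows the construction of Lemma 5 on the torus. The two samples have the same bonds, so their fields $\theta$ agree up to a global sign. Hence $\langle q^2\rangle\ge1-Av-o(1)$.

The other two properties imply that the class is symmetric under reversal of all spins. By Lemma 4 and its inverse, we can take particles out and put them back, parking each one in its own empty ball. Empty the lattice planes $0$ and $1$. For $k=1,\dots,R-1$, empty plane $k+1$ (modulo $R$) and refill plane $k$ with reversed spins. Finally refill plane $0$ with reversed spins.

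Every intermediate configuration is allowed, and at most $3R^2$ particles are parked at once. For large $R$, every ball of radius $R/4$ always contains more than $M$ particles, so the steps of Lemma 3 do not wrap around the torus. In a symmetric class the mean of $q$ is zero, and Eq. (13) follows. ∎

### B. The annealed model

We now keep $\nu>0$ fixed.

**Theorem 2.** *For every $\beta<1$ there are $c,K>0$, depending only on $\beta$, such that at every density $0<\rho<1$ and for all $t\ge0$,*

$$0\le C(t)\le2\exp(-c\,\nu v^Kt^\beta).\tag{14}$$

*Moreover $\chi^*\le A(\nu v^K)^{-4}$, with $K$ the exponent for $\beta=3/4$. The equilibrium dynamics is ergodic, and $\chi(t)\to\rho^2$ as $t\to\infty$.*

*Proof.* Fix $H$ and the corresponding $L$; constants may depend on $H$. Put $p=(v/64)^{|O_L|}$. Let $m$ be a positive integer and $\ell=m^H$.

Choose a set $X$ of at least $c\ell^3$ sites whose balls $O_L(x)$ are disjoint, with each $|x|$ a positive multiple of $2L+1$ not exceeding $(2L+1)\ell$. Let $\mathcal G$ be the event that at least $p|X|/2$ of these balls are empty. By Eq. (2) and the Chernoff bound, $\pi(\mathcal G^c)\le e^{-cp\ell^3}$.

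Given $\omega\in\mathcal G$, we build the sequence of Lemma 1 as follows.

1. Pick uniformly a site $x\in X$ whose ball is empty.
2. Consider the disjoint balls of radius $L$ centered on $\gamma_x$ at distances $2L+1,\,2(2L+1),\dots$ from the origin, up to and including the first empty one. Let $N_j$ be the number of them having level $j$.
3. Take the first $j<H$ with $N_{j+1}<mN_j$. It exists because $N_0=1$ and $N_H<m^H$, and it has $N_j\ge1$.
4. Pick uniformly one of these $N_j$ balls, with center $z$. Let $\tilde\omega$ be $\omega$ with the level of this ball raised by one.
5. Starting from $\omega=T_z^M\tilde\omega$, pass through the configurations $T_y^M\tilde\omega$ as $y$ moves along $\gamma_x$ from $z$ to $0$. Use shortest sequences of hops inside the balls given by Lemma 3.
6. In $\xi=T_0^M\tilde\omega$ the origin lies in a cavity. Flip its six bonds to reach $g\xi$.

In $\tilde\omega$, all the balls before $z$ are non-empty, and the ball at $z$ holds at least $M$ particles. So each $y$ in step 5 has $M$ particles within a bounded distance. Each passage therefore takes a bounded number of hops near $y$, which proves condition (i).

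For condition (ii), fix $\eta$ and a move $b$ at distance $r$. There are boundedly many choices for $y$. There are also boundedly many for $\tilde\omega$, which differs from $\eta$ only near $y$. By Eq. (9) there are at most $A\ell^3/r^2$ choices for $x$, and each is picked with probability at most $A/(p\ell^3)$.

It remains to sum the probability of step 4 over the $\omega$ that give the same $\tilde\omega$, at fixed $x$ and $j$.

- If $j=0$, the ball at $z$ is one of the first $m$ balls of level 1 in $\tilde\omega$. The sum is at most $m$.
- If $j\ge1$, then $\omega$ and $\tilde\omega$ have the same first empty ball, so all these $\omega$ have the same numbers $N_j$ and $N_{j+1}$. There are at most $N_{j+1}+1\le mN_j$ of them, each with probability $1/N_j$. The sum is again at most $m$.

Thus (ii) holds with $B=Am/p$. Lemma 1 gives, for every odd $f$ with $|f|\le1$,

$$\langle fP_tf\rangle\le e^{-cpm^{3H}}+e^{-c\nu pt/m}.$$

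For $t\ge1$, choose $m=\lceil t^{1/(3H+1)}\rceil$. The right side is then at most $2\exp(-c\nu p\,t^{3H/(3H+1)})$. For $t<1$, Eq. (14) is trivial once $c$ is small. Since $H$ is arbitrary, Eq. (14) holds for every $\beta<1$, and for every such $f$ in place of $\sigma_0$.

For $x\ne0$ we have $G(x,t)=\langle fP_tf\rangle-C(t)^2$ with $f=\sigma_0\sigma_x$, which is odd. Taking $H=1$ and using Eq. (6),

$$|\chi(t)-G(0,t)|\le A(1+t)^3e^{-c\nu v^Kt^{3/4}}+Ae^{-ct}.$$

Maximizing over $t$ and using $|G(0,t)|\le1$ gives the bound on $\chi^*$.

Finally, an invariant function is unchanged by deleting particles, by the proof of Theorem 1(a). Any bond can flip once twelve sites have been emptied, so the function is also insensitive to that bond. It is therefore tail measurable, and hence constant. This proves ergodicity, and gives $G(0,t)=\langle n_0P_tn_0\rangle-C(t)^2\to\rho^2$. ∎

In particular, the stretched exponential with $\beta\simeq0.5$ fitted in Ref. [2] cannot be the asymptotic form of the self-overlap.

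We turn to close packing. Define the structural relaxation time $\tau_\alpha$ by $C(\tau_\alpha)=1/2$.

**Theorem 3.** *For all sufficiently small $v$, uniformly in $0<\nu\le4$,*

$$1-Av-A\nu v^{12}t\ \le\ C(t)\ \le\ \tfrac18+e^{-c\nu v^{12}t},\tag{15}$$

*and therefore*

$$\frac{c}{\nu(1-\rho)^{12}}\le\tau_\alpha\le\frac{A}{\nu(1-\rho)^{12}}.\tag{16}$$

*Moreover there is a constant $\Theta>1$ such that, for every $\nu$ and all large $\lambda_1$, the interval $[\lambda_1,\Theta\lambda_1]$ contains a fugacity at which $\chi^*\ge c/(1-\rho)$.*

*Proof.* We have $2[\rho-C(t)]=\langle[\sigma_0(t)-\sigma_0(0)]^2\rangle$. Replacing $\sigma_0$ by $\theta_0$ and using Eq. (10) gives the lower bound in Eq. (15).

For the upper bound we assemble the twelve vacancies one at a time. Call a vacancy *free* if its six neighbors are occupied and all demand the same spin. Put $\ell=\lceil(w/v)^{1/3}\rceil$, with $w$ a large constant. Let $\mathcal G$ be the event that:

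- $O_3$ is fully occupied;
- no vacancy $x\in O_\ell$ has another vacancy on $\gamma_x$;
- $O_\ell$ contains at least twelve free vacancies.

By Eq. (2), the first two conditions fail with probability at most $Av+A\ell^4v^2$, which tends to zero with $v$.

For the third condition, take $c\ell^3$ disjoint unit balls centered in $O_\ell$. Each has conditional probability at least $cv$ of being empty at its center and full elsewhere. Given $n$, such centers are independently free with probability $1/32$. The number of free vacancies thus dominates a binomial variable with mean at least $cw$. We can therefore fix $w$ so that $\pi(\mathcal G^c)\le1/8$ for small $v$.

Given $\omega\in\mathcal G$, select twelve free vacancies $x_1,\dots,x_{12}$. Filling them with the demanded spins gives an allowed configuration $\hat\omega$. Any configuration obtained by deleting particles from $\hat\omega$ is allowed. So the twelve vacancies can move by ordinary exclusion among the sites occupied in $\hat\omega$, each site being refilled with its spin in $\hat\omega$.

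For $j=1,\dots,12$ in turn, move the $j$-th vacancy along $\gamma_{x_j}$ until it enters $O_3$. Then, by hops inside $O_3$, put the vacancies collected so far on sites of $O_1\cup O_1(e_1)\subset O_2$, where $e_1$ is a unit vector. At the end these twelve sites are empty; call the result $\xi$.

Now keep the origin empty, so that its bonds impose no condition. Rearrange the other eleven vacancies within the connected set $O_3\setminus\{0\}$ so as to flip each of the six bonds at the origin. Then return them to their places. This leads to $g\xi$, and condition (i) of Lemma 1 holds.

For condition (ii), consider a move at distance $r$ made in stage $j$, counting the final rearrangements in stage 12. The current configuration, the move and the sites $x_1,\dots,x_j$ determine $\omega$ up to boundedly many choices. By Eq. (9) there are at most $A\ell^3/r^2$ choices for $x_j$, and there are at most $A\ell^3$ for each earlier site. Hence we may take $B=A\ell^{36}\le Av^{-12}$. Lemma 1 gives the upper bound in Eq. (15), and Eq. (16) follows.

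For the last assertion, let $v_1$ and $v_2$ be the vacancy densities at $\lambda_1$ and $\Theta\lambda_1$. By Eq. (2), $v_1\ge\Theta v_2/128$. Fix $t$ by $A\nu v_2^{12}t=1/8$, with $A$ the constant in Eq. (15). Then $C(t)\ge3/4$ at $\Theta\lambda_1$, while $C(t)\le1/4$ at $\lambda_1$ if $\Theta$ is a large enough constant.

At some intermediate fugacity, therefore, $\partial_\mu C(t)\ge1/(2\ln\Theta)$. Equations (7) and (3) give $\chi(t)\ge c/v$ there. ∎

## VII. CONCLUSIONS

The annealed frustrated lattice gas has no dynamical transition below close packing. The growth extrapolated to $\rho_c\simeq0.66$ is a crossover, and the relaxation time diverges only as $(1-\rho)^{-12}$. The exponent is the number of vacancies needed to flip one bond.

The idea of Ref. [2] that slow interactions act as quenched variables is nevertheless correct, once they are given their planted distribution. The plateau of the self-overlap is then exactly an Edwards–Anderson parameter. It vanishes at low density and is close to one at high density, although the annealed equilibrium state is unique throughout. On a finite lattice with sufficiently slow bonds, this hidden order produces a peak of almost the largest possible height, $N$.

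Some points remain open. Our constants are far too large to describe the simulated densities quantitatively. The lower bound on $\chi^*$ in Theorem 3 comes from density fluctuations, so it does not apply at fixed particle number, and it holds at some density in each interval rather than at every density. We have not shown that the hidden transition occurs at a single density, or that $\chi_{SG}$ diverges as it is approached from below. That this transition causes the particular peak seen near $\rho\simeq0.6$ is therefore a conjecture, which could be tested by simulations at decreasing flip rate.
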